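\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\E}{\mathcal{E}_\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}_\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{A Short Proof of the Isotropic-Nematic Energy Expansion\\ in Ericksen's Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Wang expanded the minimal Ericksen energy of an isotropic-nematic transition as the width of the transition layer tends to zero. The first term is proportional to the area of a minimizing surface. The second is the least Oseen-Frank energy under planar, homeotropic or free anchoring on that surface. We give a short proof of this expansion, which treats the three cases together and does not need the surface to be strictly stable. The same arguments apply to droplets in the entire space. There we show that the stated expansion omits an unbounded term, and we prove a corrected version.
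\end{abstract}

\section{Introduction and statement of results}

\subsection{The isotropic-nematic interface}

In a nematic liquid crystal the molecules share a preferred local direction, while in the isotropic liquid they do not. Where the two phases coexist they are separated by a thin layer. One wants to find the position of this layer and the angle at which the molecules meet it.

For a scalar order parameter, the layer approaches a surface of least area, by the work of Modica-Mortola \cite{MM}, Modica \cite{Mo} and Sternberg \cite{St}. Lin-Pan-Wang \cite{LPW} found the next term of the energy for potentials with wells of higher dimension. Lin-Wang \cite{LW} did so for Ericksen's model \cite{E2} and derived the anchoring conditions from the elastic constants. Lin-Wang-Zhang \cite{LWZ} recently obtained such an expansion for the Landau-de Gennes model. The expansions in \cite{LPW,LW,LWZ} assume that the minimizing surface is strictly stable. Tangential anchoring caused by a divergence penalty was studied by Golovaty-Novack-Sternberg-Venkatraman \cite{GNSV} in the plane, and by Liu \cite{Liu} for a gradient flow.

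The purpose of this paper is to simplify the proof of the main result of \cite{LW}, which is Theorem \ref{main} below. All references to \cite{LW} are to the arXiv version, and our three theorems are numbered like their counterparts there.

\subsection{The main theorems}

A configuration in $\Omega\subset\R^3$ is a pair $(s,n):\Omega\to\R\times\Sp$ with $s,\,sn\in H^1$. Its energy is $\E(s,n)=F_\ve(s)+Q(s,n)$, where
\[
F_\ve(s)=\int_\Omega\beta|\nabla s|^2+\frac{W(s)}{\ve^2},\qquad
Q(s,n)=\int_\Omega s^2\big(W_{OF}(n,\nabla n)+\alpha|\nabla n|^2\big)+\mathcal C .
\]
Here $\alpha,\beta>0$, and
\[
W_{OF}=k_1(\dv n)^2+k_2(n\cdot\curl n)^2+k_3|n\wedge\curl n|^2+(k_2+k_4)\big({\rm tr}(\nabla n)^2-(\dv n)^2\big)
\]
with $k_2\ge|k_4|$, $2k_1\ge k_2+k_4$ and $k_3\ge0$, so that $W_{OF}\ge0$ \cite{E1}. The coupling term $\mathcal C$ has one of three forms:
\begin{itemize}
\item[({\bf A})] $\mathcal C=L_1(\nabla s\cdot n)^2+L_3(\nabla s\cdot n)\,s\dv n$, with $L_1>0$ and $3L_3^2\le4L_1\alpha$;
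\item[({\bf B})] $\mathcal C=L_2|\nabla s\wedge n|^2+L_4\,s\nabla s\cdot(\nabla n)n$, with $L_2>0$ and $L_4^2\le4L_2\alpha$;
\item[({\bf C})] $\mathcal C=0$.
\end{itemize}
We call the constants \emph{strict} if the last inequality in ({\bf A}) or ({\bf B}) is strict, and always in case ({\bf C}). To treat the cases together, let $a*n$ mean $a\cdot n$, $a\wedge n$ and $0$, respectively. The condition $\nu*n=0$ on a surface with normal $\nu$ is then planar, homeotropic or free anchoring.

The potential $W\ge0$ is smooth on $(-\frac12,1)$, tends to $+\infty$ at the endpoints and equals $+\infty$ elsewhere. Its only zeros are $0$ and $s_+\in(0,1)$, both nondegenerate, and $W(\sigma)=W(s_+-\sigma)$ on $[0,s_+]$. Put
\[
\Phi(\sigma)=2\int_0^\sigma\sqrt{\beta W},\qquad \alpha_0=\Phi(s_+),\qquad
E(n;G)=s_+^2\int_G W_{OF}(n,\nabla n)+\alpha|\nabla n|^2 .
\]

When $\Omega$ is bounded, the geometry is that of \cite{LW}. The boundary $\partial\Omega$ is smooth and connected, and a smooth closed curve $\Sigma^0$ divides it into $\Sigma^+$ and $\Sigma^-$. The surface $\Gamma$ has least area among integral currents in $\overline\Omega$ with boundary $\Sigma^0$. It is smooth up to $\Sigma^0$ (see \cite{HS}), its interior lies in $\Omega$, and it divides $\Omega$ into $\Omega^\pm$ with $\partial\Omega^\pm=\Sigma^\pm\cup\Gamma$. We prescribe $(s,n)=(t_\ve,g_\ve)$ on $\partial\Omega$, where
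\begin{equation}\label{b1}
\int_{\partial\Omega}\ve|\nabla t_\ve|^2+\ve^{-1}W(t_\ve)\le C .
\end{equation}
When $\Omega=\R^3$, we prescribe $|\{s\ge s_+\}|=|B_1|$ instead. In both settings $\inf\E$ is taken under the prescribed condition.

\begin{theorem}\label{lead}
{\rm(i)} Let $\Omega$ be bounded, let \eqref{b1} hold, and let $t_\ve\to s_+\chi_{\Sigma^+}$ in $L^2(\partial\Omega)$. Suppose that $g_\ve$ has an extension $\hat n_\ve\in H^1(\Omega,\Sp)$ with $\nu*\hat n_\ve=0$ on $\Gamma$ and $\ve\int_\Omega|\nabla\hat n_\ve|^2\to0$. Then $\ve\inf\E\to\alpha_0\Ha(\Gamma)$.

{\rm(ii)} If $\Omega=\R^3$, then $\ve\inf\E\to4\pi\alpha_0$.
\end{theorem}

The next term requires better prepared data. Near $\Gamma$, let $d$ be the signed distance to $\Gamma$, positive in $\Omega^+$. The proof in \cite{LW} uses that $d$ is smooth up to $\partial\Omega$, so we measure the distance to a smooth prolongation of $\Gamma$ across $\Sigma^0$. Remark \ref{distance} explains why some such convention is necessary. Fix $\gamma\in(\frac12,1)$, and let $\xi_\ve$ be Lipschitz profiles with
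\begin{equation}\label{b2}
\begin{gathered}
\xi_\ve(\tau)=0\ \text{ for }\tau\le-\ve^{\gamma-1},\qquad \xi_\ve(\tau)+\xi_\ve(-\tau)=s_+,\\
\int_\R\beta\xi_\ve'^2+W(\xi_\ve)\to\alpha_0,\qquad |\xi_\ve'(\tau)|\le Ce^{-c|\tau|}\ \text{ for }|\tau|\ge C .
\end{gathered}
\end{equation}
With $R_\ve=\partial\Omega\setminus\{|d|\le\ve^\gamma\}$, assume that
\begin{gather}
t_\ve=\xi_\ve(d/\ve)\text{ on }\partial\Omega\setminus R_\ve,\quad
\|t_\ve-s_+\chi_{\Sigma^+}\|_{L^2(R_\ve)}=O(\ve),\quad
\ve^\gamma\!\int_{R_\ve}|\nabla t_\ve|^2\to0,\label{b3}\\
g_\ve\to g\text{ in }H^1(\partial\Omega,\Sp),\qquad \|g_\ve-g\|_{L^2(\partial\Omega)}=o(\ve^\gamma).\label{b4}
\end{gather}
Each of \eqref{b1}--\eqref{b4} is among the hypotheses of \cite[Theorem 1.2]{LW}.

\begin{theorem}\label{main}
Let $\Omega$ be bounded and the constants strict. Assume \eqref{b1}--\eqref{b4}, and that $\Gamma$ is the unique area minimizer. Then
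\[
\lim_{\ve\to0}\Big(\inf\E-\frac{\alpha_0}{\ve}\Ha(\Gamma)\Big)=\D,
\]
where
\[
\D=\inf\big\{E(n;\Omega^+):\ n\in H^1(\Omega^+,\Sp),\ n=g\text{ on }\Sigma^+,\ \nu*n=0\text{ on }\Gamma\big\}.
\]
If $\D<\infty$ and $(s_\ve,n_\ve)$ are minimizers, then along a subsequence $s_\ve n_\ve\to s_+n\chi_{\Omega^+}$ in $L^2(\Omega)$, where $n$ attains $\D$.
\end{theorem}

For the entire space, let
\begin{align*}
\M&=\inf\{F_\ve(s):\ s\in H^1(\R^3),\ |\{s\ge s_+\}|=|B_1|\},\\
\D_1&=\inf\{E(n;B_1):\ n\in H^1(B_1,\Sp),\ x*n=0\text{ on }\partial B_1\}.
\end{align*}

\begin{theorem}\label{whole}
Let $\Omega=\R^3$ and let the constants be strict. Then $\inf\E=\M+\D_1+o(1)$. Moreover $\ve\M\to4\pi\alpha_0$, and $\M\ge4\pi\alpha_0/\ve+c|\log\ve|$ for small $\ve$.
\end{theorem}

Theorem 1.3 of \cite{LW} has $4\pi\alpha_0/\ve$ in place of $\M$. By the last inequality, it is false in that form. In \cite[Section 4.1]{LW}, the term $2\ve^{\gamma-1}$ is lost when $(1+\ve^\gamma)^2/\ve$ is expanded. The constant $\D_1$ and the anchoring conditions are unaffected.

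The proof of Theorem \ref{main} has three ingredients.
\begin{itemize}
\item[(1)] Uniqueness of $\Gamma$ alone makes the least area differentiable when $\Sigma^0$ is moved. This replaces the second variation analysis of \cite{LPW,LW}. It is an envelope argument in the manner of Danskin \cite{Da}. Passing to the limit in a first variation by Reshetnyak's theorem goes back to Luckhaus-Modica \cite{LM}.
\item[(2)] The energy bounds $\dv(sn)$ or $\curl(sn)$ in $L^2$, so the corresponding component of the limit cannot jump across $\Gamma$. This mechanism is taken from \cite{GNSV}, and \cite{LWZ} also obtains its boundary condition directly from convergence of the order parameter. Together with one product rule, it replaces the selection of level sets, the SBV compactness and the blow-up arguments of \cite{LW}.
\item[(3)] The comparison map is the exact one-dimensional profile paired with a fixed director. Both are corrected in a single boundary collar, so much thinner than $\ve$ that it carries no energy in the limit. This replaces the piecewise construction of \cite{LW}.
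\end{itemize}
We keep from \cite{LPW,LW} the slicing by the coarea formula, the cancellation due to the symmetry of $W$, the Hardy-type estimate across the layer, and the use of \cite{HKL} and \cite{FMP}. No result of \cite{LPW,LW} is assumed.

Section 2 sets up the notation and the collar, and proves Theorem \ref{lead}(i). Section 3 proves Theorem \ref{main}. Section 4 treats the entire space.

\section{Proof of Theorem \ref{lead}(i)}

We write $F_\ve(s;G)$ for the integral over $G$. Let $\xi$ solve $\sqrt\beta\,\xi'=\sqrt{W(\xi)}$ with $\xi(0)=s_+/2$. Then $\xi(-\tau)=s_+-\xi(\tau)$ and $\xi(-|\tau|)+\xi'(\tau)\le Ce^{-c|\tau|}$. Hence the measure
\[
d\mu=\big(\beta\xi'^2+W(\xi)\big)\,d\tau=(\Phi\circ\xi)'\,d\tau
\]
is even, has mass $\alpha_0$ and decays exponentially. Since the wells are nondegenerate, $\sqrt W$ is locally Lipschitz and $|\sigma-\sigma'|^2\le C|\Phi(\sigma)-\Phi(\sigma')|$.

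For a configuration $(s,n)$ put
\[
P=s\nabla n:=\nabla(sn)-n\otimes\nabla s,\qquad b=\nabla s*n .
\]
We have $P^Tn=0$, so in case ({\bf B}) $\nabla s\cdot Pn=(n\wedge b)\cdot Pn$. Thus the density of $Q$ is a quadratic form $q_n(P,b)$ whose coefficients are continuous in $n$. We define it for every matrix $P$ by first replacing $P$ with $(I-n\otimes n)P$. The Cauchy-Schwarz inequality gives $0\le q_n(P,b)\le C(|P|^2+|b|^2)$, and
\begin{equation}\label{coer}
Q(s,n)\ge c\int_\Omega|P|^2+|b|^2\qquad\text{if the constants are strict.}
\end{equation}

\subsection{Lower bound estimates}

For $w\in BV(\Omega,[0,1])$ let
\[
J(w)=|Dw|(\Omega)+\int_{\partial\Omega}|w-\chi_{\Sigma^+}| .
\]
This functional is lower semicontinuous in $L^1$ (see \cite[Chapter 14]{Gi}), and $J(w)=\int_0^1J(\chi_{\{w>\sigma\}})\,d\sigma$. For a set $G$, $J(\chi_G)$ is the area of the surface $S_G$ made of $\partial^*G\cap\Omega$ and the part of $\partial\Omega$ where the trace of $\chi_G$ differs from $\chi_{\Sigma^+}$. This surface carries the current $\partial[\![G]\!]-[\![\Sigma^+]\!]$, which spans $\Sigma^0$. Hence $J\ge\Ha(\Gamma)$. If $\Gamma$ is unique, then $\chi_{\Omega^+}$ is the only minimizer of $J$, and compactness in $BV$ gives
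\begin{equation}\label{uniq}
J(w_j)\to\Ha(\Gamma)\quad\Longrightarrow\quad w_j\to\chi_{\Omega^+}\text{ in }L^1,\quad |Dw_j|(\Omega)\to\Ha(\Gamma).
\end{equation}

Let $\phi=\Phi/\alpha_0$ on $[0,s_+]$, extended by $0$ on the left and by $1$ on the right. Then
\begin{equation}\label{mm}
\alpha_0\int_\Omega|\nabla\phi(s)|\le\int_\Omega2\sqrt{\beta W(s)}\,|\nabla s|\le\ve F_\ve(s).
\end{equation}
Since $\phi(t_\ve)\to\chi_{\Sigma^+}$ in $L^1(\partial\Omega)$, we get $\ve\E\ge\alpha_0J(\phi(s))-o(1)\ge\alpha_0\Ha(\Gamma)-o(1)$.

\subsection{Upper bound estimates}

We use the projection lemma of Hardt-Kinderlehrer-Lin \cite{HKL}. If $G\subset\R^3$ is a bounded Lipschitz open set and $U\in H^1(G,\R^3)$ has unit length on $\partial G$, then some $n\in H^1(G,\Sp)$ has the same trace and satisfies $\int_G|\nabla n|^2\le C\int_G|\nabla U|^2$. The constant is absolute: one projects $U$ onto $\Sp$ from a point of $B_{1/2}$ chosen by averaging.

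Let $h$ be the distance to $\partial\Omega$, let $y$ be the nearest point of $\partial\Omega$, and let $K=\Omega\cap\{h<2\delta\}$, where $0<\delta\le\ve$ are small.

\begin{lemma}\label{collar}
{\rm(a)} Given $N\in H^1(\Omega,\Sp)$ and $g\in H^1(\partial\Omega,\Sp)$, there is $n\in H^1(\Omega,\Sp)$ with trace $g$, equal to $N$ outside $K$, such that
\[
\int_K|\nabla n|^2\le C\int_K|\nabla N|^2+C\int_{\partial\Omega}\delta|\nabla g|^2+\delta^{-1}|g-N|^2 .
\]
{\rm(b)} Given $v\in H^1(\Omega,[0,s_+])$ and $t\in H^1(\partial\Omega)$ with $W(t)\in L^1$, there is $s\in H^1(\Omega)$ with trace $t$, equal to $v$ outside $K$, such that
\[
F_\ve(s;K)\le CF_\ve(v;K)+C\int_{\partial\Omega}\delta\big(|\nabla t|^2+\ve^{-2}W(t)\big)+\delta^{-1}|\Phi(t)-\Phi(v)| .
\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{1,(2-h/\delta)^+\}$. For $V\in H^1(\Omega)$ and $T\in H^1(\partial\Omega)$, put $U=V+\eta\,(T\circ y-V)$. Integration along the normals gives
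\begin{equation}\label{interp}
\int_K|\nabla U|^2+\delta^{-2}|U-V|^2\le C\int_K|\nabla V|^2+C\int_{\partial\Omega}\delta|\nabla T|^2+\delta^{-1}|T-V|^2 .
\end{equation}
For (a), take $(V,T)=(N,g)$ and project in $K$.

For (b), take $(V,T)=(v,t)$. Since $W$ is unbounded, we confine $U$ between two barriers, in the spirit of the boundary layers of \cite{ORS}. Let $I=[i_-,i_+]=[-\frac14,\frac{1+s_+}2]$. Let $z_+$ decrease from $1$ to $i_+$ on $[0,1]$, and let $z_-$ increase from $-\frac12$ to $i_-$, with $|z_\pm'|=c_\pm\sqrt{W(z_\pm)}$. Suitable constants $c_\pm>0$ exist because $W\ge c$ outside $I$. Put $z_\pm=i_\pm$ on $[1,\infty)$ and
\[
s=\max\big\{z_-(h/\delta),\ \min\{U,z_+(h/\delta)\}\big\}.
\]
Where $h>\delta$, the function $s$ is the truncation of $U$ to $I$. There $|\nabla s|\le|\nabla U|$ and $W(s)\le CW(v)+C|U-v|^2$, so \eqref{interp} applies. Where $h<\delta$, we have $U=t\circ y$, and the set $\{s=U\}$ contributes at most $C\delta\int_{\partial\Omega}(|\nabla t|^2+\ve^{-2}W(t))$. On the remaining set, $s$ follows a barrier from $t(y)$ to $I$, with energy density at most $C\delta^{-2}W(s)\le C\delta^{-1}|\partial_h\Phi(s)|$. Its integral along the normal at $y$ is at most $C\delta^{-1}|\Phi(t)-\Phi(v)|(y)$.
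\end{proof}

To finish the proof of Theorem \ref{lead}(i), let $d_0=\pm\dist(\cdot,\Gamma)$ on $\Omega^\pm$ and $v=\xi(d_0/\ve)$. For small $\lambda$, the set $\{|d_0|=\lambda\}$ has area at most $2\Ha(\Gamma)+C\lambda$. So $\ve F_\ve(v)\le\alpha_0\Ha(\Gamma)+o(1)$ by the coarea formula. By \eqref{mm} on an open set $\Omega'\Subset\Omega$ and lower semicontinuity,
\[
\limsup_{\ve\to0}\,\ve F_\ve(v;\Omega\setminus\Omega')\le\alpha_0\Ha(\Gamma\setminus\Omega'),
\]
which is small when $\Omega'$ is large. On $\Omega'$ we have $|\nabla v*\hat n_\ve|\le C|\nabla d_0*\hat n_\ve|/|d_0|$, and the numerator vanishes on $\Gamma$. Hardy's inequality gives $\int_{\Omega'}|\nabla v*\hat n_\ve|^2\le C(\Omega')\|\hat n_\ve\|_{H^1}^2=o(1/\ve)$. It follows that $\ve Q(v,\hat n_\ve)\to0$.

By \eqref{b1}, $\nabla\Phi(t_\ve)$ is bounded in $L^1(\partial\Omega)$. As $\Phi(t_\ve)$ converges in measure to $\alpha_0\chi_{\Sigma^+}$, it converges in $L^1$, and so does $\Phi(v)$. Lemma \ref{collar}(b) with $\delta=\ve$ now gives $s$ with trace $t_\ve$ and $\ve F_\ve(s;K)\to0$. Hence $\ve\E(s,\hat n_\ve)\le\alpha_0\Ha(\Gamma)+o(1)$. \qed

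\section{Proof of Theorem \ref{main}}

\subsection{The boundary values}

We first put the hypotheses \eqref{b2} and \eqref{b3} into the form in which they are used.

\begin{lemma}\label{data}
The surface $\Gamma$ meets $\partial\Omega$ transversally. Extend $d$ to a smooth function on $\overline\Omega$ that vanishes only on $\Gamma$, and put $v_\ve=\xi(d/\ve)$. Then
\begin{equation}\label{close}
\int_{\partial\Omega}|\Phi(t_\ve)-\Phi(v_\ve)|+|g_\ve-g|^2=o(\ve).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{b2}, the profiles $\xi_\ve$ are bounded in $H^1_{\rm loc}$ and have uniform exponential tails. Any limit joins $0$ to $s_+$ with energy at most $\alpha_0$ and equals $s_+/2$ at $0$, so it is $\xi$. Thus $|\xi_\ve(\tau)-\xi(\tau)|\le o(1)e^{-c|\tau|}$.

In particular $W(t_\ve)\ge c$ on $\partial\Omega\cap\{|d|\le\ve\}$, so this set has area $O(\ve)$ by \eqref{b1}. Suppose that $\Gamma$ is tangent to $\partial\Omega$ at some point. Take coordinates $(\sigma,\rho)$ on $\partial\Omega$ centered there, with $\Sigma^0=\{\rho=0\}$. On one side of $\Sigma^0$, say $\rho>0$, we have $|d|\le C\rho(|\sigma|+\rho)$. The set above then contains $\{\sqrt\ve<\sigma<c,\ 0<\rho<c\ve/\sigma\}$, whose area is of order $\ve|\log\ve|$. This contradiction proves transversality, and therefore
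\begin{equation}\label{strip}
\int_{\partial\Omega}e^{-c|d|/\ve}\le C\ve .
\end{equation}

From \eqref{b3} and \eqref{strip} we get $\|t_\ve-v_\ve\|_{L^2}^2=o(\ve)$ and $\int_{\partial\Omega}W(v_\ve)\le C\ve$. Let $\bar t_\ve$ be the truncation of $t_\ve$ to the interval $I$ of Lemma \ref{collar}. Then
\[
\int_{\partial\Omega}|\Phi(\bar t_\ve)-\Phi(v_\ve)|\le C\int_{\partial\Omega}\sqrt{W(v_\ve)}\,|t_\ve-v_\ve|+|t_\ve-v_\ve|^2=o(\ve).
\]
The remainder $\psi=\Phi(t_\ve)-\Phi(\bar t_\ve)$ vanishes outside a subset of $R_\ve$ of area $O(\ve^2)$. By the Sobolev inequality on $\partial\Omega$, \eqref{b1} and \eqref{b3},
\[
\|\psi\|_{L^1}\le C\ve\|\nabla\psi\|_{L^1}\le C\ve\,\|\sqrt{W(t_\ve)}\|_{L^2}\|\nabla t_\ve\|_{L^2(R_\ve)}\le C\ve^{1+(1-\gamma)/2}.
\]
Finally, $\|g_\ve-g\|_{L^2}^2=o(\ve)$ because $\gamma>\frac12$.
\end{proof}

By transversality, $\Omega^\pm$ are Lipschitz, and there is a smooth vector field $X$ tangent to $\partial\Omega$ with $X\cdot\nabla d=1$ near $\Gamma$. Its flow $\Psi_\lambda$ preserves $\overline\Omega$. For small $|\lambda|$ it maps $\Gamma$ onto $\{d=\lambda\}$ and $\Omega^+$ onto $\{d>\lambda\}$.

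Both bounds will use the following formula. If $f$ is a bounded Borel function that is differentiable at $0$, then
\begin{equation}\label{avg}
\int_\R f(\ve\tau)\,d\mu(\tau)=\alpha_0f(0)+o(\ve).
\end{equation}
Indeed, $(f(\ve\tau)-f(0))/\ve$ is bounded by $C|\tau|$ and tends to $f'(0)\tau$, which is odd.

\subsection{Refined upper bound}

The area of $\{d=\lambda\}=\Psi_\lambda(\Gamma)$ is smooth in $\lambda$ near $0$. Near $\Gamma$ we have $|\nabla d|=1$, and elsewhere the energy of $v_\ve$ is exponentially small. So the coarea formula and \eqref{avg} give
\begin{equation}\label{Fv}
F_\ve(v_\ve)=\frac{\alpha_0}{\ve}\Ha(\Gamma)+o(1).
\end{equation}

Let $n$ be any competitor for $\D$. We extend it to $N\in H^1(\Omega,\Sp)$ with trace $g$. To do so, take an extension $\tilde g\in H^1(\Omega,\R^3)$ of $g$. Reflect $n-\tilde g$ across $\Gamma$ along the flow lines of $X$ and cut it off, obtaining an element of $H^1_0(\Omega)$. Then add $\tilde g$ and project in $\Omega^-$.

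The function $f=\nabla d*N$ belongs to $H^1$ and vanishes on $\Gamma$. Hardy's inequality along the flow lines gives $f/d\in L^2(\Omega)$. Since $\tau\xi'(\tau)$ is bounded and vanishes at infinity, dominated convergence yields
\begin{equation}\label{hardy}
\nabla v_\ve*N=\frac d\ve\,\xi'\Big(\frac d\ve\Big)\,\frac fd\to0,\qquad v_\ve\nabla N\to s_+\chi_{\Omega^+}\nabla n\qquad\text{in }L^2(\Omega).
\end{equation}
Hence $Q(v_\ve,N)\to E(n;\Omega^+)$.

It remains to correct the boundary values. Choose $\delta=o(\ve)$ such that the integral in \eqref{close} is $o(\delta)$. By \eqref{strip}, $F_\ve(v_\ve;K)\le C\delta/\ve\to0$. Also $\int_K|\nabla N|^2\to0$. By \eqref{b1}, \eqref{b4} and \eqref{close}, Lemma \ref{collar} changes $(v_\ve,N)$, within $K$ only, into a configuration with boundary values $(t_\ve,g_\ve)$ whose energy in $K$ tends to zero. Together with \eqref{Fv}, this proves
\[
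\limsup_{\ve\to0}\Big(\inf\E-\frac{\alpha_0}\ve\Ha(\Gamma)\Big)\le\D .
\]

\subsection{Refined lower bound}

For $\lambda\in\R$ and $G\subset\Omega$, put
\[
J_\lambda(G)=\Per(G;\Omega)+\int_{\partial\Omega}|\chi_G-\chi_{\{d>\lambda\}}|,\qquad m(\lambda)=\inf_GJ_\lambda(G).
\]
Thus $J_0(G)=J(\chi_G)$, $m(0)=\Ha(\Gamma)$ and $0\le m\le\Ha(\partial\Omega)$.

We recall Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}. If $G_j\to G$ in $L^1$ and $\Per(G_j;\Omega)\to\Per(G;\Omega)$, then $\int_{\Omega\cap\partial^*G_j}f(x,\nu)\to\int_{\Omega\cap\partial^*G}f(x,\nu)$ for every bounded continuous $f$.

\begin{lemma}\label{scalar}
The function $m$ is differentiable at $0$. Consequently, uniformly over all $s$ with trace $t_\ve$,
\[
F_\ve(s)\ge\frac{\alpha_0}\ve\Ha(\Gamma)-o(1).
\]
\end{lemma}

\begin{proof}
By the area formula, uniformly in $G$,
\[
J_\lambda(\Psi_\lambda G)=\Ha(\Psi_\lambda S_G)=(1+O(\lambda^2))J_0(G)+\lambda a(G),\qquad a(G)=\int_{S_G}\dv X-\nu\cdot(\nabla X)\nu .
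\]
Taking $G=\Omega^+$ gives $m(\lambda)\le m(0)+\lambda a(\Omega^+)+O(\lambda^2)$.

Now choose $G_\lambda$ with $J_\lambda(\Psi_\lambda G_\lambda)\le m(\lambda)+\lambda^2$. Since $|a(G)|\le CJ_0(G)$, we have $J_0(G_\lambda)\to m(0)$. By \eqref{uniq}, $G_\lambda\to\Omega^+$, the perimeters converge, and the area of $S_{G_\lambda}\cap\partial\Omega$ tends to zero. Reshetnyak's theorem gives $a(G_\lambda)\to a(\Omega^+)$. As $J_0(G_\lambda)\ge m(0)$, we obtain $m(\lambda)\ge m(0)+\lambda a(\Omega^+)+o(\lambda)$. So $m$ is differentiable at $0$.

Next, $\{v_\ve>\xi(\tau)\}=\{d>\ve\tau\}$. The coarea formula in $\Omega$ and Fubini's theorem on $\partial\Omega$ therefore give
\[
\ve F_\ve(s)+\int_{\partial\Omega}|\Phi(t_\ve)-\Phi(v_\ve)|\ge\int_\R J_{\ve\tau}\big(\{s>\xi(\tau)\}\big)\,d\mu\ge\int_\R m(\ve\tau)\,d\mu .
\]
Apply \eqref{close} on the left and \eqref{avg} on the right.
\end{proof}

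\begin{lemma}\label{anchor}
Let $(s_\ve,n_\ve)$ have boundary values $(t_\ve,g_\ve)$. Suppose that, along a sequence $\ve\to0$,
\[
s_\ve\to s_+\chi_{\Omega^+}\text{ in }L^2(\Omega),\qquad \ve F_\ve(s_\ve)\le\alpha_0\Ha(\Gamma)+o(1),\qquad Q(s_\ve,n_\ve)\le C .
\]
Then along a subsequence $s_\ve n_\ve\to s_+n\chi_{\Omega^+}$ in $L^2$, where $n$ is a competitor for $\D$ and $E(n;\Omega^+)\le\liminf Q(s_\ve,n_\ve)$.
\end{lemma}

\begin{proof}
\emph{Compactness.} By \eqref{coer} we may assume that $(P_\ve,b_\ve)\rightharpoonup(P,b)$ in $L^2(\Omega)$, and that $s_\ve$ converges a.e. Let $w_\ve=\phi(s_\ve)$. The function $k(\sigma)=\phi(\sigma)/\sigma$ is bounded and Lipschitz, so $u_\ve=w_\ve n_\ve=k(s_\ve)s_\ve n_\ve$ lies in $H^1$, and
\begin{equation}\label{prod}
\nabla u_\ve=k(s_\ve)P_\ve+n_\ve\otimes\nabla w_\ve .
\end{equation}
By \eqref{mm}, $\int_\Omega|\nabla w_\ve|\le\Ha(\Gamma)+o(1)$. Thus $u_\ve$ is bounded in $W^{1,1}$, and a subsequence converges a.e. Hence $n_\ve\to n$ a.e.\ in $\Omega^+$ for some unit field $n$, and $s_\ve n_\ve\to s_+n\chi_{\Omega^+}$ in $L^2$.

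Since $w_\ve\to\chi_{\Omega^+}$, every neighborhood of $\Gamma$ carries at least $\Ha(\Gamma)-o(1)$ of the mass of $|\nabla w_\ve|$. So the last term of \eqref{prod} tends to zero in $L^1$ outside that neighborhood. Multiply \eqref{prod} by $\zeta\in C^1(\overline\Omega)$ supported in $\Omega^+\cup\Sigma^+$, integrate by parts and pass to the limit:
\[
\int_{\Omega^+}n\otimes\nabla\zeta+\zeta P/s_+=\int_{\Sigma^+}\zeta\,g\otimes\nu .
\]
This says that $n\in H^1(\Omega^+,\Sp)$, that $P=s_+\nabla n$ in $\Omega^+$, and that $n=g$ on $\Sigma^+$.

\emph{Anchoring.} Write $\nabla*u$ for $\dv u$, $\curl u$ or $0$, and let $\ell$ be the linear map with $\nabla*u=\ell(\nabla u)$. Then $\nabla*(s_\ve n_\ve)=\ell(P_\ve)+b_\ve$. In the limit, with $\nu$ pointing out of $\Omega^+$,
\[
s_+\chi_{\Omega^+}\,\ell(\nabla n)-s_+(\nu*n)\,\Ha\lfloor\Gamma=\ell(P)+b\qquad\text{as distributions in }\Omega .
\]
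The right side is in $L^2$. Hence $\nu*n=0$ on $\Gamma$, and $b=0$ in $\Omega^+$.

\emph{Energy.} Put $Z_\ve=(P_\ve,b_\ve)$ and $Z=(s_+\nabla n,0)$, so that $Z_\ve\rightharpoonup Z$ in $L^2(\Omega^+)$. Since $q_{n_\ve}\ge0$, the associated bilinear form satisfies
\[
Q(s_\ve,n_\ve)\ge\int_{\Omega^+}q_{n_\ve}(Z_\ve)\ge\int_{\Omega^+}2q_{n_\ve}(Z_\ve,Z)-q_{n_\ve}(Z).
\]
The coefficients converge boundedly a.e., so the right side tends to $\int_{\Omega^+}q_n(Z)=E(n;\Omega^+)$.
\end{proof}

\noindent{\it Completion of the proof of Theorem \ref{main}.} Take configurations with the prescribed boundary values such that $\E(s_\ve,n_\ve)-\alpha_0\Ha(\Gamma)/\ve\to\Lambda<\infty$ along a sequence. Lemma \ref{scalar} gives $Q(s_\ve,n_\ve)\le\Lambda+o(1)$, and $Q\ge0$ gives $\ve F_\ve(s_\ve)\le\alpha_0\Ha(\Gamma)+o(1)$. By \eqref{mm} and \eqref{uniq}, $\phi(s_\ve)\to\chi_{\Omega^+}$ in $L^1$. Since $\int_\Omega W(s_\ve)\to0$, it follows that $s_\ve\to s_+\chi_{\Omega^+}$ in $L^2$. Lemma \ref{anchor} now gives $\Lambda\ge E(n;\Omega^+)\ge\D$. This matches the upper bound. For minimizers $\Lambda=\D$, so $n$ attains $\D$. \qed

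\begin{remark}\label{distance}
Suppose that \eqref{b3} is read with the distance $d_0$ to the unprolonged surface. The proof of transversality is unchanged. If $\Gamma$ meets $\partial\Omega$ orthogonally, then $|d_0-d|\le Cd^2$ near $\Gamma$. The rest of Lemma \ref{data}, and hence the theorem, then holds as before.

If the contact angles are $\frac\pi2\pm\theta$ with $0\le\theta\not\equiv0$, the expansion can fail under that reading. The two surfaces $\{d_0=\pm\lambda\}$ then have total area $2\Ha(\Gamma)-\lambda\int_{\Sigma^0}(\tan\theta-\theta)+o(\lambda)$. Take case ({\bf C}) with constant $g_\ve$, so that $\D=0$, and profiles of energy $\alpha_0+o(\ve)$. The energy of $\xi_\ve(d_0/\ve)$ then lies below $\alpha_0\Ha(\Gamma)/\ve$ by a fixed positive amount. An off-center flat disc in a ball is an example.
\end{remark}

\section{Proof of Theorems \ref{whole} and \ref{lead}(ii)}

\subsection{The scalar problem}

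Let $v=v(r)$ minimize $F_\ve$ among radial functions in $H^1(\R^3)$ that equal $s_+$ on $B_1$. It exists by the direct method, and $0\le v\le s_+$ by truncation. Truncation and the P\'olya-Szeg\H o inequality give $\M\ge F_\ve(v)$. Placing a nearly optimal profile in a shell $1<r<1+L\ve$, with $L$ large, gives $\ve F_\ve(v)\le4\pi\alpha_0+o(1)$.

For $r>1$ we have $2\beta\ve^2(r^2v')'=r^2W'(v)$. So $H=\beta v'^2-\ve^{-2}W(v)$ satisfies $H'=-4\beta v'^2/r$, and $H(r)=\int_r^\infty4\beta v'^2\rho^{-1}d\rho\le C/\ve$. By uniqueness for the ODE, $v$ cannot vanish on a half-line, so $H>0$. Thus
\begin{equation}\label{ham}
W(v)<\beta\ve^2v'^2\le W(v)+C\ve\qquad(r>1).
\end{equation}
In particular $v$ is strictly decreasing for $r>1$. It therefore satisfies the volume constraint, and $\M=F_\ve(v)$.

Define $r_\ve$ by $v(r_\ve)=s_+/2$. Since $\Phi(s_+/2)=\alpha_0/2$,
\[
\ve\M\ge4\pi\int_1^\infty|(\Phi\circ v)'|\,r^2\,dr\ge2\pi\alpha_0(1+r_\ve^2).
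\]
Hence $r_\ve\to1$ and $\ve\M\to4\pi\alpha_0$. The second inequality in \eqref{ham} gives
\[
r_\ve-1\ge\ve\sqrt\beta\int_{s_+/2}^{s_+}\frac{d\sigma}{\sqrt{W(\sigma)+C\ve}}\ge c\,\ve|\log\ve| ,
\]
and so $\M\ge4\pi\alpha_0/\ve+c|\log\ve|$.

The first inequality in \eqref{ham} says that $v$ is steeper than $\xi((r_\ve-r)/\ve)$, so $|v-s_+\chi_{\{r<r_\ve\}}|\le Ce^{-c|r-r_\ve|/\ve}$. The mean value theorem and the ODE on $[r,r+\ve]$ then give
\begin{equation}\label{decay}
\ve|v'(r)|\le Ce^{-c|r-r_\ve|/\ve}.
\end{equation}

\subsection{Refined upper bound}

First, $\D_1<\infty$. In case ({\bf C}) take a constant, and in case ({\bf B}) take $x/|x|$. In case ({\bf A}) take $U/|U|$ with $U=e_3-x_3x$. This field is tangent to $\partial B_1$, and its only zeros, $\pm e_3$, are nondegenerate.

Let $n$ be a competitor for $\D_1$, and extend it by $N(x)=n(x/|x|^2)$ for $|x|>1$. Then $\int_{|x|>1}|x|^{-2}|\nabla N|^2=\int_{B_1}|\nabla n|^2$. Put $\tilde v(x)=v(r_\ve|x|)$. By \eqref{decay} and Hardy's inequality near $\partial B_1$, the limits \eqref{hardy} hold in $L^2(\R^3)$ with $\tilde v$ and $B_1$ in place of $v_\ve$ and $\Omega^+$. Therefore
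\[
\E\big(v,N(\cdot/r_\ve)\big)=\M+r_\ve Q(\tilde v,N)=\M+E(n;B_1)+o(1).
\]
Thus $\M\le\inf\E\le\M+\D_1+o(1)$. Strictness of the constants has not been used, so Theorem \ref{lead}(ii) follows.

\subsection{Refined lower bound}

Take admissible $(s_\ve,n_\ve)$ with $\E(s_\ve,n_\ve)-\M\to\Lambda<\infty$ along a sequence. Then $Q(s_\ve,n_\ve)\le\Lambda+o(1)$ and $\ve F_\ve(s_\ve)\to4\pi\alpha_0$. By \eqref{mm} and the coarea formula, some $G_\ve=\{\phi(s_\ve)>\sigma_\ve\}$ with $\sigma_\ve\in(\frac13,\frac23)$ has perimeter $4\pi+o(1)$. Indeed, every level set with $0<\sigma<1$ has volume at least $|B_1|$, hence perimeter at least $4\pi$, while the average of these perimeters tends to $4\pi$. It also follows that $|G_\ve|\to|B_1|$.

The theorem of Fusco-Maggi-Pratelli \cite{FMP} states that, if $|G|=|B_r|$, then
\[
\inf_x\big(|G\triangle B_r(x)|/|G|\big)^2\le C\big(\Per(G)/\Per(B_r)-1\big).
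\]
So after translations $|G_\ve\triangle B_1|\to0$. Since $\int W(s_\ve)\to0$, we get $s_\ve\to s_+\chi_{B_1}$ in $L^2(B_2)$. The proof of Lemma \ref{anchor} now applies with $\Omega=B_2$, $\Omega^+=B_1$, $\Gamma=\partial B_1$ and $\Sigma^+=\emptyset$. It gives $\Lambda\ge\D_1$, which completes the proof of Theorem \ref{whole}. \qed

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{Da} J. M. Danskin, The theory of max-min, with applications. SIAM J. Appl. Math. 14 (1966), 641--664.
\bibitem{E1} J. L. Ericksen, Inequalities in liquid crystal theory. Phys. Fluids 9 (1966), 1205--1207.
\bibitem{E2} J. L. Ericksen, Liquid crystals with variable degree of orientation. Arch. Rational Mech. Anal. 113 (1991), 97--120.
\bibitem{FMP} N. Fusco, F. Maggi, A. Pratelli, The sharp quantitative isoperimetric inequality. Ann. of Math. 168 (2008), 941--980.
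\bibitem{Gi} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}. Birkh\"auser, 1984.
\bibitem{GNSV} D. Golovaty, M. Novack, P. Sternberg, R. Venkatraman, A model problem for nematic-isotropic transitions with highly disparate elastic constants. arXiv:1811.12586.
\bibitem{HKL} R. Hardt, D. Kinderlehrer, F. H. Lin, Stable defects of minimizers of constrained variational principles. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 297--322.
\bibitem{HS} R. Hardt, L. Simon, Boundary regularity and embedded solutions for the oriented Plateau problem. Ann. of Math. 110 (1979), 439--486.
\bibitem{LPW} F. H. Lin, X. B. Pan, C. Y. Wang, Phase transition for potentials of high-dimensional wells. Comm. Pure Appl. Math. 65 (2012), 833--888.
\bibitem{LW} F. H. Lin, C. Y. Wang, Isotropic-nematic phase transition and liquid crystal droplets. arXiv:2009.11487.
\bibitem{LWZ} F. H. Lin, W. Wang, Z. Zhang, Asymptotic limit for the isotropic-nematic problem with anisotropic elasticity. arXiv:2608.20701.
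\bibitem{Liu} Y. Liu, Phase transition of anisotropic Ginzburg-Landau equation. arXiv:2111.15061.
\bibitem{LM} S. Luckhaus, L. Modica, The Gibbs-Thompson relation within the gradient theory of phase transitions. Arch. Rational Mech. Anal. 107 (1989), 71--83.
\bibitem{Mo} L. Modica, The gradient theory of phase transitions and the minimal interface criterion. Arch. Rational Mech. Anal. 98 (1987), 123--142.
\bibitem{MM} L. Modica, S. Mortola, Un esempio di $\Gamma$-convergenza. Boll. Un. Mat. Ital. B 14 (1977), 285--299.
\bibitem{ORS} N. Owen, J. Rubinstein, P. Sternberg, Minimizers and gradient flows for singularly perturbed bi-stable potentials with a Dirichlet condition. Proc. Roy. Soc. London A 429 (1990), 505--532.
\bibitem{St} P. Sternberg, The effect of a singular perturbation on nonconvex variational problems. Arch. Rational Mech. Anal. 101 (1988), 209--260.
\end{thebibliography}

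\end{document}
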